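\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ad}{\mathbb A}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{method}[theorem]{Method}
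\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{Generators of polynomial size for units of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every finite group $G$, the group of units of reduced norm one in $\Z G$ is generated by units whose coefficients are bounded by $|G|^C$, where $C$ is an absolute constant. Together with the Bass units, these generate a subgroup of finite index in the unit group of $\Z G$. No condition is imposed on the quotients of $G$ or on the simple components of $\Q G$. We also bound generators of the full unit group, and the bound is again polynomial if there are only finitely many central units.
\end{abstract}

\begin{keyword}
Units in integral group rings \sep Arithmetic groups \sep Small generators
\MSC[2020] 16S34 \sep 16U60 \sep 20C05 \sep 11F06
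\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $G$ be a finite group of order $n\geq 2$ and let $\U(\Z G)$ be the group of units of its integral group ring. A long-standing problem asks for generators of $\U(\Z G)$, or at least of a subgroup of finite index; see \cite{Sehgal,JdR,Survey}. For abelian $G$ the Bass units generate such a subgroup \cite{Bass66}. By work of Ritter and Sehgal \cite{RS} and of Jespers and Leal \cite{JL}, the Bass units and the bicyclic units do so for many non-abelian groups. In its present form \cite{JdR}, this approach meets three obstacles:
\begin{enumerate}
\item components of $\Q G$ that are non-commutative division algebras, other than totally definite quaternion algebras;
\item components $M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$;
\item quotients of $G$ that are non-commutative Frobenius complements.
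\end{enumerate}
Eisele, Kiefer and Van Gelder \cite{EKV} classified the components of the second kind. From this they obtained generators of a subgroup of $\U(\Q G)$ commensurable with $\U(\Z G)$, for every $G$ without a quotient of the third kind. That hypothesis also excludes the first obstacle, which is present already for $Q_8\times C_7$. There are general algorithms for arithmetic groups \cite{GS,BCNS} that apply to any given $G$, but to our knowledge no uniform description of generators has been given.

In this paper we remove the hypothesis on $G$, and we replace commensurability by exact generation. Write $\SL_1(\Z G)$ for the group of units of reduced norm one. Theorem \ref{main} provides an absolute constant $C$ such that, for every finite group $G$:
\begin{enumerate}
\item $\SL_1(\Z G)$ is generated by units with coefficients of absolute value at most $n^C$;
\item these units and the Bass units generate a subgroup of finite index in $\U(\Z G)$;
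\item $\U(\Z G)$ is generated by units with coefficients of absolute value at most $n^{C(1+\varrho\sqrt n)}$, where $\varrho$ is the rank of its center.
\end{enumerate}
The first statement also holds for the units supported on any given set of simple components. In that form it is best possible apart from the value of $C$ (Section \ref{lower}). Our generators are specified by an inequality and not by closed formulas.

Generators of small height have been studied for other arithmetic groups. Chinburg and Stover \cite{CS} treated $S$-units of division algebras for sufficiently large $S$. Referring to the diameter bounds of Burger and Schroeder \cite{BSch}, they asked whether spectral methods yield small generators, and they also asked about arbitrary central simple algebras. The work closest to ours is the thesis of Page \cite{Page}, who uses representation theory to bound fundamental domains for unit groups of maximal orders in division algebras. Section \ref{smallr} follows the same strategy; see also \cite{LM} for orthogonal groups. Small lifts of residue classes are constructed in \cite{GN,KV}, with constants that depend on the ambient group. For group rings the difficulty is that the degree of the center, the Schur index and the matrix size of a component are all unbounded, while $C$ must be independent of them. We control the first two by spectral estimates. For the third we construct small idempotents with prescribed residues (Lemma \ref{idempotent}), which reduces the problem to $2\times2$ matrices.

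\section{Preliminaries}

All constants implied by the notation $O(\cdot)$ are absolute.

Let $A$ be a semisimple $\Q$-algebra of dimension $N$, let $\Tr$ be the trace of its regular representation, and let $\Nrd$ be the reduced norm, with values in the center. For a subring $\Lambda$ of $A$, or of a completion of $A$, we write $\SL_1(\Lambda)$ for the kernel of $\Nrd$ on $\U(\Lambda)$. An involution $*$ of $A_\R=A\otimes\R$ is \emph{positive} if $\Tr(x^*x)>0$ for all $x\neq0$. It then corresponds to conjugate transposition under an isomorphism of $A_\R$ with a product of matrix algebras over $\R$, $\C$ and $\HH$. Any two positive involutions are conjugate by an inner automorphism.

\begin{definition}
Given a positive involution, put $|x|=\Tr(x^*x)^{1/2}$ and let $\|x\|$ be the operator norm of left multiplication by $x$. For a unit $u$ put $\size(u)=\max(\|u\|,\|u^{-1}\|)$.
\end{definition}

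The size is submultiplicative, and
$$\|x\|\le |x|\le\sqrt N\,\|x\|,\qquad |xy|\le\|x\|\,|y|,\qquad |xy|\le |x|\,\|y\|.$$
On $\R G$ we always use the involution $g\mapsto g^{-1}$. Then $G$ acts by isometries on both sides, and
\begin{equation}\label{coeff}
\max_g|x_g|\le\|x\|\le\sum_g|x_g|\qquad\text{for } x=\sum_g x_gg .
\end{equation}

A lattice $L$ in a Euclidean space is \emph{$R$-spanned} if its vectors of length at most $R$ span $L\otimes\R$. Its covolume is taken inside $L\otimes \R$.

\begin{lemma}\label{lattice}
Let $L$ be a lattice of rank $m\ge1$.
\begin{enumerate}
\item If $L$ is $R$-spanned, then $\covol(L)\le R^m$ and every point of $L\otimes\R$ lies within $mR$ of $L$. Moreover, $L$ is generated by vectors of length at most $mR$, and every class of $L/qL$ contains a vector of length at most $qmR$.
\item $L$ contains a non-zero vector of length at most $\sqrt m\,\covol(L)^{1/m}$.
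\item If $L$ is not $R$-spanned, there is a non-zero linear form $L\to\Z$ of norm at most $m/R$.
\end{enumerate}
\end{lemma}

Part 1 is elementary, part 2 is Minkowski's theorem, and part 3 is Banaszczyk's transference theorem \cite{Ban}.

Now let $A=M_r(D)$ be simple, where $D$ is a division algebra with center $K$. We write $k=[K:\Q]$ and $N=d^2k$. The \emph{rank} of an element of $A$ is its rank as a matrix over $D$. For a maximal order $\M$ of $A$ and an integer $q\geq1$ put
$$\M_p=\M\otimes\Z_p,\qquad S=\SL_1(A_\R),\qquad \Gamma=\SL_1(\M),\qquad \Gamma(q)=\Gamma\cap(1+q\M).$$

\begin{proposition}\label{orders}
With this notation the following hold.
\begin{enumerate}
\item Every $\M$-lattice is projective. In particular, the intersection of $\M$ with a one-sided ideal of $A$ is generated by an idempotent. Every idempotent $e\neq 0$ of $\M$ is a sum of orthogonal idempotents of rank one in $\M$, and $e\M e$ is a maximal order.
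\item Idempotents of $\M$ of equal rank are conjugate under $\U(\M_p)$ for every $p$.
\item Let $\pp$ be a prime of $K$ of norm $P$. Then $\Nrd(\U(\M_\pp))=\U(\OO_{K,\pp})$, and $\M_\pp$ modulo its radical is $M_m(\mathbb F_{P^{d/m}})$ for some $m\mid d$.
\item The algebraic group $\SL_1(A)$ has Tamagawa number one. If $S$ is not compact, it satisfies strong approximation; in particular $\Gamma$ is dense in $\prod_p\SL_1(\M_p)$.
\end{enumerate}
\end{proposition}

For parts 1--3 see \cite[\S\S14, 17, 18, 21]{Reiner}, and for part 4 see \cite[Chapter III]{Weil} and \cite[Theorem 7.12]{PR}.

\begin{definition}
We call $D$ \emph{admissible} if either $K$ is totally complex, or $K$ is totally real and $D$ is $K$, a totally definite quaternion algebra or a totally indefinite quaternion algebra.
\end{definition}

The division algebras occurring in $\Q G$ are admissible. Indeed, their centers are abelian fields, real-valued characters have Schur index at most $2$ by the Brauer--Speiser theorem, and Galois conjugate characters have the same Frobenius--Schur indicator.

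Let $F$ be $\R$ or $\C$, and put $|z|_F=|z|^{[F:\R]}$. An irreducible unitary representation of $\GL_d(F)$ is \emph{spherical} if it has a non-zero vector fixed by the maximal compact subgroup. It is then a subquotient of the normalized induction of a character $|\cdot|_F^{\lambda_1}\otimes\dots\otimes|\cdot|_F^{\lambda_d}$, and we call the $\lambda_i$ its \emph{exponents}. A \emph{discrete} representation of an adelic group will mean a unitary representation in its discrete automorphic spectrum. We collect the results on these that we need.

\begin{theorem}\label{automorphic}
Let $K$ be a number field with ring of adeles $\Ad$.
\begin{enumerate}
\item \textup{\cite{Bad}} If $A$ is central simple of degree $d$ over $K$ and split at all infinite places, then each discrete representation of $A_\Ad^\times$ has the same archimedean components as a discrete representation of $\GL_d(\Ad)$.
\item \textup{\cite{MW}} Each discrete representation of $\GL_d(\Ad)$ is a quotient of the representation induced from $\sigma|\det|^{(m-1)/2}\otimes\sigma|\det|^{(m-3)/2}\otimes\dots\otimes\sigma|\det|^{(1-m)/2}$, where $m\mid d$ and $\sigma$ is a unitary cuspidal representation of $\GL_{d/m}(\Ad)$. If $m=d$, it is one-dimensional.
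\item \textup{\cite{LRS,BB}} The exponents of a spherical archimedean component of such a $\sigma$ satisfy $|\re\lambda_i|\le 1/2$. For $\GL_2$ they satisfy $|\re\lambda_i|\le 7/64$.
\item \textup{\cite{BSar}} Let $\mathbf H\subseteq\mathbf G$ be semisimple $\Q$-groups and let $\Delta$ be a congruence subgroup of $\mathbf G$. The restriction of $L^2(\Delta\backslash\mathbf G(\R))$ to $\mathbf H(\R)$ is weakly contained in the sum of the spaces $L^2(\Delta'\backslash\mathbf H(\R))$, where $\Delta'$ runs over the congruence subgroups of $\mathbf H$.
\end{enumerate}
\end{theorem}

Finally we recall two families of units. Put $p_i(X)=1+X+\dots+X^{i-1}$. Let $g\in G$ have order $m>1$, let $1\le i,j,l<m$ be prime to $m$ with $il\equiv1\bmod m$, and let $t\geq 1$ satisfy $i^t\equiv 1\bmod m$. The \emph{Bass units} \cite{Bass66} and the \emph{Hoechsmann units} \cite{Hoe} are
$$u_{i,t}(g)=p_i(g)^t+\frac{1-i^t}{m}\,p_m(g),\qquad h_{i,j}(g)=p_i(g^j)\,p_l(g^i)+\frac{1-il}{m}\,p_m(g).$$

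\begin{lemma}\label{bass}
Each of these two families generates a group whose image under $\Nrd$ has finite index in $\Nrd(\U(\Z G))$. The Hoechsmann units have size at most $n^3$.
\end{lemma}
\begin{proof}
The Bass units generate a subgroup of finite index in $K_1(\Z G)$ \cite[Theorem 5]{Bass66}, and $\Nrd$ factors through this finitely generated group. Both kinds of units have augmentation $1$. At an $m$-th root of unity $\zeta\ne1$ they take the values $p_i(\zeta)^t$ and $p_i(\zeta^j)/p_i(\zeta)$. Since $p_i(\zeta)$ is a unit, $\prod_jp_i(\zeta^j)=\pm1$. Hence $u_{i,t}(g)^{2\varphi(m)}=\prod_jh_{i,j}(g)^{-2t}$, which proves the first claim. The inverse of $h_{i,j}(g)$ is $h_{i,j'}(g^j)$, where $jj'\equiv1\bmod m$. So its size is at most $2m^2\le n^3$ by \eqref{coeff}.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every finite group $G$ of order $n\ge2$.
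\begin{enumerate}
\item $\SL_1(\Z G)$ is generated by its elements of size at most $n^C$. The same is true of $\SL_1(\Z G)\cap(1+\Q Ge)$ for every central idempotent $e$ of $\Q G$.
\item The elements of $\SL_1(\Z G)$ of size at most $n^C$, together with either the Bass units or the Hoechsmann units, generate a normal subgroup of $\U(\Z G)$ with finite abelian quotient.
\item $\U(\Z G)$ is generated by its elements of size at most $n^{C(1+\varrho\sqrt n)}$, where $\varrho$ is the rank of its center.
\end{enumerate}
\end{theorem}

By \eqref{coeff}, these are also bounds for the coefficients of the generators and of their inverses. For a maximal order in each simple component, we shall show that $\Gamma$ has small generators and that every coset of $\Gamma(n)$ has a small representative. Schreier's lemma then transfers the result to $\Z G$.

\subsection{Division algebras and $2\times2$ matrices}\label{smallr}

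\begin{proposition}\label{ranktwo}
Let $A=M_r(D)$, with $r\le2$ and $D$ admissible, and fix a positive involution of $A_\R$. Let $T\ge\max(N,2)$ and let $\M$ be a $T$-spanned maximal order of $A$.
\begin{enumerate}
\item For $u\in\U(\M)$ and $q\ge1$, the coset $\Gamma(q)u$ contains an element of size at most $(qT)^{O(1)}\size(\Nrd u)$.
\item $\Gamma$ is generated by elements of size $T^{O(1)}$.
\end{enumerate}
\end{proposition}

If $A$ is a field or a totally definite quaternion algebra, then $\size(u)=\size(\Nrd u)^{1/d}$ and there is nothing to prove. We exclude these cases in the rest of this subsection. Then $d\geq2$, the group $S$ is connected and not compact, and $A_\R$ is one of
$$M_d(\C)^{k/2},\qquad M_d(\R)^k\ \text{ with } d\le4,\qquad M_2(\HH)^k.$$
Let $\KK=\{x\in S: x^*x=1\}$. We give $\Gamma(q)\backslash S$ its invariant probability measure $\mu$, and let $S$ act on functions by right translation.

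\begin{lemma}\label{mixing}
There is an absolute constant $c$ with the following property. For each $t\geq0$ there is $a\in S$ of size $e^t$ such that
$$|\langle af,f'\rangle|\le (ce^{-t/40})^N\,\|f\|_2\,\|f'\|_2$$
for all $\KK$-invariant $f,f'\in L^2(\Gamma(q)\backslash S)$ of mean zero.
\end{lemma}
\begin{proof}
Suppose first that $A_\R=M_d(F)^{k/\eta}$, where $F$ is $\R$ or $\C$ and $\eta=[F:\R]$. Put $j=\lceil d/8\rceil$. At every place let $a=\diag(e^{t_1},\dots,e^{t_d})$, where the first $j$ of the $t_i$ equal $t$, the last $j$ equal $-t$, and the others are $0$. The spherical function $\varphi_\lambda$ with exponents $\lambda_i$ satisfies
$$|\varphi_\lambda(a)|\le e^{2\eta jt\max|\re\lambda_i|}\,\varphi_0(a),\qquad \varphi_0(a)\le (c_0(1+t))^{d^2}e^{-\eta j(d-j)t},$$
with $c_0\geq 1$ absolute. The first inequality follows from Harish-Chandra's integral formula and Kostant's convexity theorem. For $F=\R$, where $d\le4$, the second is Harish-Chandra's estimate. For $F=\C$ it follows from the formula $\varphi_0(a)=\prod_{i<l}(t_i-t_l)/\sinh(t_i-t_l)$ and the inequality $x/\sinh x\le(1+2x)e^{-x}$. See \cite[Chapter IV]{Hel} and \cite[\S4.6]{GV}.

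Call $\lambda$ \emph{good} if $\max|\re\lambda_i|\le d/4$ when $d\ge3$, and if $\max|\re\lambda_i|\le1/4$ when $d=2$. For good $\lambda$ we have
$$j(d-j)-2j\max|\re\lambda_i|\ge d^2/24 .$$
Indeed, the left side is at least $1/2$ for $d\le3$. For $d\ge4$ it is at least $j(d/2-j)\ge 3d^2/64$, because $d/8\le j\le d/4$. So if the exponents are good at every infinite place, the product of the values $|\varphi_\lambda(a)|$ is at most $(c_0(1+t)e^{-t/24})^N$. It remains to show that only such exponents occur in the spectral decomposition of $f$.

By Chevalley's theorem \cite{Che} there is a multiple $q'$ of $q$ such that every unit of $\OO_K$ congruent to $1$ modulo $q'$ is the $d$-th power of a unit congruent to $1$ modulo $q$. The group $\Gamma'=\U(\M)\cap(1+q'\M)$ then lies between $\Gamma(q')$ and $K^\times\Gamma(q)$. Hence, with $X=S/\KK$, the space $\Gamma'\backslash X$ is a finite cover of $\Gamma(q)\backslash X$. It is also a connected component of the quotient of $A^\times K_\R^\times\backslash A_\Ad^\times$ by the maximal compact subgroup at infinity and the principal congruence subgroup of level $q'$. Pull back $f$ and extend it by zero. This gives an element of $L^2(A^\times K_\R^\times\backslash A^\times_\Ad)$ that is orthogonal to the $S$-invariant functions.

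By Langlands' spectral decomposition \cite{Lan}, this space is a direct integral of discrete representations and, if $r=2$, of representations unitarily induced from pairs of discrete representations of $D_\Ad^\times$. By Theorem \ref{automorphic}, the exponents of a discrete representation with parameter $m$ satisfy $|\re\lambda_i|\le (m-1)/2+1/2=m/2$. The discrete representations of $A_\Ad^\times$ with $m=d$ are trivial on $S$ and do not contribute. In all other cases, including the induced ones, $m\le d/2$. So the exponents are good for $d\ge3$. For $d=2$ they are purely imaginary in the induced case, and their real parts are bounded by $7/64$ in the discrete case. This settles the split case.

Now let $A=M_2(D)$ with $D$ totally definite, so that $N=16k$. The statement is unaffected if we conjugate $*$ by an element of $S$, so we may take $*$ to be conjugate transposition. Let $a=\diag(e^t,e^{-t})\in\SL_2(K_\R)\subseteq S$. By Theorem \ref{automorphic}(4) and the case of $M_2(K)$ just treated, a spherical representation in the support of the restriction of $L^2(\Gamma(q)\backslash S)$ to $\SL_2(K_\R)$ is either trivial or good at every place. A vector fixed by $\SL_2(K_\R)$ is fixed by each simple factor of $S$, by the Howe--Moore theorem, and is therefore constant. So the trivial representation does not contribute. The estimate for $d=2$ now gives the bound
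$$\big((c_0(1+t))^4e^{-t/2}\big)^k\le(c_0(1+t)e^{-t/32})^N.\qedhere$$
\end{proof}

Let $\theta\ge1$. We call $x\in S$ \emph{$\theta$-thick} if $\|x^{-1}zx\|\ge1/\theta$ for all non-zero $z\in\M$. The identity is $T^2$-thick: if $0\ne z\in\M$, then $\Tr(zb)$ is a non-zero integer for some $b\in\M$ with $|b|\le T$, so $|z|\ge1/T$.

\begin{lemma}\label{diameter}
If $x,y\in S$ are $\theta$-thick, then $\size(y^{-1}\gamma x)\le(q\theta T)^{O(1)}$ for some $\gamma\in\Gamma(q)$.
\end{lemma}
\begin{proof}
Normalize the Lebesgue measures on $A_\R$ and $K_\R$ so that $\M$ and $\OO_K$ have covolume one. Dividing them by the absolute norms to $\R$ gives Haar measures on $A_\R^\times$ and $K_\R^\times$, and through $\Nrd$ these determine a Haar measure $\omega$ on $S$. It comes from a gauge form over $\Q$. By Proposition \ref{orders}(3), the corresponding volume of $\SL_1(\M_\pp)$ is
$$(1-P^{-1})^{-1}\prod_{i=1}^m(1-P^{-id/m})\ge\prod_{i\ge2}(1-P^{-i}).$$
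Proposition \ref{orders}(4) therefore gives $\omega(\Gamma\backslash S)\le\prod_{i\ge2}\zeta(i)^k\le3^k$. Hence $\omega(\Gamma(q)\backslash S)\le(3q)^N$.

Let $B=\{b\in S:\size(b)\le2\}$ and $\Omega=\{w\in A_\R:\|w-1\|\le1/(10d)\}$. As $\M$ is $T$-spanned, $\Omega$ contains a parallelepiped of Lebesgue measure at least $(10dNT)^{-N}$. So its Haar measure is at least $(20dNT)^{-N}$. For $w\in\Omega$, the element $\nu=\Nrd w$ is within $1/5$ of $1$ at every place, and $w\in\nu^{1/d}B$ for the principal $d$-th root. The set of such $\nu$ has Haar measure at most $2^k$. Thus $\omega(B)\ge T^{-O(N)}$.

A fiber of the map $xB\to\Gamma(q)\backslash S$ has no more elements than there are $z\in\M$ with $\|x^{-1}zx\|\le4$. By thickness and a packing argument, this number is at most $(1+8\theta)^N$. So the image $E_x$ of $xB$ satisfies $\mu(E_x)\ge(q\theta T)^{-O(N)}$, and the same holds for $E_y$. Both sets are $\KK$-invariant, and Lemma \ref{mixing} gives
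$$\langle a1_{E_x},1_{E_y}\rangle\ge\mu(E_x)\mu(E_y)-(ce^{-t/40})^N.$$
The right side is positive for some $t$ with $e^t=(q\theta T)^{O(1)}$. Hence $\gamma xb=yb'a$ for some $\gamma\in\Gamma(q)$ and $b,b'\in B$, and then $\size(y^{-1}\gamma x)\le4e^t$.
\end{proof}

The next lemma uses the retraction onto semistable lattices that is familiar from reduction theory; compare \cite{Gra}.

\begin{lemma}\label{connected}
There is a non-empty connected set $Y\subseteq S$ with $\Gamma Y=Y$, all of whose points are $T^{O(1)}$-thick.
\end{lemma}
\begin{proof}
Let $v=\covol(\M)$, which equals $\covol(\M x)$ for all $x\in S$. As $v^2$ is the absolute value of the discriminant of the trace form on $\M$, we have $1\le v\le T^N$. A left ideal $I$ of $A$ other than $0$ and $A$ has dimension $N/2$. For such $I$ put $h_I(x)=\covol((I\cap\M)x)/\sqrt v$, and let
$$Y=\{x\in S: h_I(x)\ge1\text{ for all such } I\}.$$
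If $r=1$, then $Y=S$. In general $\Gamma Y=Y$, because $h_I(\gamma x)=h_{I\gamma}(x)$.

If $I\ne J$, then $(I\cap\M)\oplus(J\cap\M)$ has finite index in $\M$, so $h_Ih_J\ge1$. Thus for $x\notin Y$ there is exactly one $I$ with $h_I(x)<1$. Write $I_\R x=A_\R\pi$ with $\pi=\pi^*=\pi^2$, and put
$$\Phi(x)=x\big(\lambda\pi+\lambda^{-1}(1-\pi)\big),\qquad\lambda=h_I(x)^{-2/N}.$$
The idempotents $\pi$ and $1-\pi$ have equal rank at every place, so $\Phi(x)\in S$. Also $h_I(\Phi(x))=1$, so $\Phi(x)\in Y$. Put $\Phi(x)=x$ for $x\in Y$. On a compact subset of $S$ only finitely many $h_I$ take a value below $2$, since $\bigwedge^{N/2}\M$ is discrete. For each of these $I$ the formula is continuous and returns $x$ when $h_I(x)=1$. So $\Phi$ is continuous, and $Y=\Phi(S)$ is non-empty and connected.

Let $x\in Y$ and $0\ne y\in\M$. The lattice $(Ay\cap\M)x$ is $T|yx|$-spanned and has covolume at least $1$. Hence
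\begin{equation}\label{short}
|yx|\ge1/T .
\end{equation}
We claim that $\M x$ is $T^{O(1)}$-spanned. By Minkowski's theorem there is $0\ne y_1\in\M$ with $|y_1x|\le T^2$. If $Ay_1=A$, the claim follows. Otherwise the quotient of $\M x$ by the $T^3$-spanned lattice $(Ay_1\cap\M)x$ has covolume at most $\sqrt v$. So it has a non-zero vector of length at most $T^2$, which lifts to some $y_2x\in\M x$ of length $T^{O(1)}$. Now $Ay_1+Ay_2=A$, and the claim follows again.

Given $0\neq z\in\M$, we can therefore choose $y\in\M$ with $yz\ne0$ and $|yx|\le T^{O(1)}$. By \eqref{short}, $1/T\le|yzx|\le|yx|\,\|x^{-1}zx\|$. So $x$ is $T^{O(1)}$-thick.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ranktwo}]
(1) By the polar decomposition, $u=zx\kappa$ with $x\in S$, $\kappa^*\kappa=1$ and $z\in K_\R$, where $z=|\Nrd u|^{1/d}$ at each place. Then $x^{-1}\M x=\kappa\M\kappa^{-1}$, so $x$ is $T^2$-thick. Lemma \ref{diameter} with $y=1$ gives $\gamma\in\Gamma(q)$ with $\size(\gamma x)\le(qT)^{O(1)}$. The element $\gamma u=z\gamma x\kappa$ is as required.

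(2) By Lemmas \ref{diameter} and \ref{connected}, there is $R=T^{O(1)}$ such that $Y\subseteq\Gamma B_R$, where $B_R=\{b\in S:\size(b)<R\}$. Let $\Delta$ be generated by the elements of $\Gamma$ of size less than $R^2$. The sets $\gamma\Delta B_R$, for $\gamma\Delta\in\Gamma/\Delta$, are open and pairwise disjoint, and they cover $Y$. They are permuted transitively by $\Gamma$, so each of them meets $Y$. As $Y$ is connected, $\Delta=\Gamma$.
\end{proof}

\subsection{Larger matrices}

In this subsection $A=M_r(D)$ is a simple component of $\Q G$ with $r\ge3$, and $\M$ is a maximal order of $A$ that contains the image of $G$. Thus $N\le n$ and $\M$ is $n$-spanned. We call an element \emph{small} if its norm is $n^{O(1)}$, and we call a unit a \emph{small unit} if its size is $n^{O(1)}$. Put $\widehat\M=\prod_{p\mid n}\M_p$. The symbol $\equiv$ denotes congruence modulo $n\widehat\M$. An element of $\widehat\M$ congruent to $1$ is invertible. In particular, congruent idempotents $e,e'$ of $\widehat\M$ are conjugate by the unit $e'e+(1-e')(1-e)\equiv1$.

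We begin with a small element of rank one. Such elements also play a central role in \cite{IRS}.

\begin{lemma}\label{rankone}
There is $x_0\in\M$ of rank one with $\|x_0\|\le n^2$.
\end{lemma}
\begin{proof}
Let $V$ be the simple $A$-module. Choose a $G$-invariant lattice $L$ in $V$ and a $G$-invariant inner product. Minkowski's theorem, applied to $L$ and to its dual, gives a non-zero $v\in L$ and a non-zero linear form $\phi:L\to\Z$ with $|v|\,|\phi|\le\dim_\Q V\le n$. The map $w\mapsto\sum_g\phi(g^{-1}w)g$ embeds $V$ in $\Q G$ as a minimal left ideal of $A$. The image $x_0$ of $v$ has integer coefficients of absolute value at most $n$.
\end{proof}

\begin{lemma}\label{idempotent}
Every idempotent of $\M$ is congruent to a small idempotent of $\M$.
\end{lemma}
\begin{proof}
We may assume that the idempotent is neither $0$ nor $1$. Let $\mathcal E$ be the set of idempotents of $\M$ congruent to it. They all have the same rank. Choose $e\in\mathcal E$ with $\covol(e\M)$ minimal; this is possible because the exterior powers of $\M$ are discrete.

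\emph{Step 1: $e\M$ is spanned by small elements.} Suppose that $e\M$ is not $R$-spanned. By Lemma \ref{lattice}(3) there is a non-zero form $\phi:e\M\to\Z$ of norm at most $n/R$. The elements $gx_0h$ with $g,h\in G$ span $A$. So for one of them, say $w$, the form $\psi(y)=\phi(yw)$ on $e\M$ is non-zero. Its norm is at most $n^3/R$.

The forms $y\mapsto\psi(ya)$ with $a\in A$ make up a non-zero quotient of the simple module $Aw$, and hence a space of dimension $m=N/r$. This space is spanned by the forms $y\mapsto\psi(yg)$ with $g\in G$, which are integral on $e\M$ and have the same norm as $\psi$. Let $J\subseteq e\M$ be their common kernel, a right ideal of $\M$. The dual of the lattice $e\M/J$ has rank $m$ and is $(n^3/R)$-spanned. Therefore
\begin{equation}\label{large}
\covol(e\M)\ge(R/n^3)^m\covol(J).
\end{equation}
Since $e\M/J$ is projective, $e=e_0+f$ for orthogonal idempotents $e_0,f\in\M$ with $J=e_0\M$ and $f$ of rank one.

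We now construct another element of $\mathcal E$. Write $\M\cap Ax_0=\M f_0$, with $f_0$ an idempotent of rank one. This lattice is spanned by the small elements $gx_0$. By Proposition \ref{orders}(2), $f=bf_0b^{-1}$ for some $b\in\U(\widehat\M)$. Choose a small $x\in\M f_0$ with $x\equiv bf_0$, and any $x'\in\M$ with $x'\equiv b^{-1}$. Then $y=1-f+xx'f$ is congruent to $1$. So $\tilde e=yey^{-1}$ is an idempotent of $A$ that lies in $\widehat\M$ and is congruent to $e$. We have $ye=e_0+xx'f$, and $x$ has rank at most one. Comparing dimensions, we get
$$\tilde eA=e_0A\oplus xA.$$
Write $\M\cap\tilde eA=e'\M$ with $e'\in\M$ idempotent. Then $\tilde e-e'\in e'\widehat\M(1-e')$. Adding an element of $e'\M(1-e')$ to $e'$ gives another idempotent generator of $e'\M$, so we may assume that $e'\equiv\tilde e$. Thus $e'\in\mathcal E$. Since $e'\M$ contains $J$ and all $xg$ with $g\in G$, minimality gives
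$$\covol(e\M)\le\covol(e'\M)\le|x|^m\covol(J).$$
Together with \eqref{large}, this yields $R\le n^3|x|=n^{O(1)}$.

\emph{Step 2: $\M(1-e)$ is spanned by small elements.} Let $\M^\#\supseteq\M$ be the dual of $\M$ for the form $\Tr(xy)$. The annihilator of $e\M$ in $\M^\#$ is $\M^\#(1-e)$, so this lattice is isometric to the dual of $\M/e\M$. Hence
$$\covol(\M(1-e))=[\M^\#(1-e):\M(1-e)]\,\frac{\covol(e\M)}{\covol(\M)} .$$
This formula holds for every idempotent, and by Proposition \ref{orders}(2) the index depends only on the rank. So $e$ also minimizes $\covol(\M(1-e))$ over $\mathcal E$. Now apply Step 1 to $1-e$, with left and right exchanged.

\emph{Step 3.} By Steps 1 and 2, the lattice $e\M(1-e)$ is spanned by small elements, namely products of small elements of $e\M$ and $\M(1-e)$. Let $\pi$ be the self-adjoint idempotent with $\pi A_\R=eA_\R$. Then $\|\pi\|=1$ and $\pi-e\in eA_\R(1-e)$. By Lemma \ref{lattice}(1) there is $z\in e\M(1-e)$ such that $\pi-e-nz$ is small. Then $e+nz$ is a small idempotent in $\mathcal E$.
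\end{proof}

By Lemma \ref{idempotent}, $\M$ contains a small idempotent $\varepsilon$ of rank two. Write $1=e_1+\dots+e_r$ with orthogonal idempotents $e_i\in\M$ of rank one and $\varepsilon=e_1+e_2$. The $e_i$ need not be small. By Proposition \ref{orders}(2), they are the diagonal members of a system of matrix units in each $\M_p$. In particular $\M e_1\M=\M$.

We embed $\U(\varepsilon\M\varepsilon)$ in $\U(\M)$ by $c\mapsto c+1-\varepsilon$, which preserves reduced norms. Let $\pi$ be the self-adjoint idempotent with $\pi A_\R=\varepsilon A_\R$. The map $y\mapsto y\pi$ is an algebra isomorphism $\varepsilon A_\R\varepsilon\to\pi A_\R\pi$, with inverse $z\mapsto z\varepsilon$. It gives $\varepsilon A_\R\varepsilon$ a positive involution whose operator norm $\|\cdot\|_\varepsilon$ satisfies
$$\|y\|_\varepsilon\le\|y\|\le\|\varepsilon\|\,\|y\|_\varepsilon .$$
The maximal order $\varepsilon\M\varepsilon$ of $\varepsilon A\varepsilon\cong M_2(D)$ is spanned by the small elements $\varepsilon g\varepsilon$. So Proposition \ref{ranktwo} applies to it with $T=n^{O(1)}$, and the embedding increases sizes by a factor of at most $n^{O(1)}$.

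The next lemma is a form of Bass' stability argument \cite{Bass64}.

\begin{lemma}\label{stability}
Let $E\le\Gamma$ be generated by the groups $1+e_i\M e_j$ with $i\ne j$. Then $\U(\M)=E\cdot\U(\varepsilon\M\varepsilon)$.
\end{lemma}
\begin{proof}
Let $u\in\U(\M)$. It suffices to find $\gamma\in E$ with $\gamma ue_r=e_r$. A further left factor from $1+e_r\M(1-e_r)$ then brings $\gamma u$ to the form $u'+e_r$, with $u'$ a unit of $(1-e_r)\M(1-e_r)$, and we repeat the argument in that order until only $e_1$ and $e_2$ remain.

Put $x=ue_r$, $x_i=e_ix$ and $\OO=e_r\M e_r$. Then $\sum_ie_r\M x_i=\OO$. We first multiply $x$ by an element of $E$ so as to obtain
\begin{equation}\label{unimodular}
\sum_{i<r}e_r\M x_i=\OO .
\end{equation}
If $x_r=0$, this already holds. Otherwise we use $1+e_1\M e_r$ to make $x_1\ne0$. As $\OO$ is an order in a division algebra, $e_r\M x_1$ then contains $\ell\OO$ for some integer $\ell\ge2$. The ring $\prod_{p\mid\ell}\M_p$ is a matrix ring over a semilocal ring, and $x$ is a unimodular column in it. Semilocal rings have stable rank one, so some combination $x_2+\sum_{i\ne2}b_ix_i$ of the entries is invertible. Choose $b\in e_2\M e_r$ congruent to $b_r$ modulo $\ell$, and replace $x$ by $(1+b)x$. Now \eqref{unimodular} holds modulo $\ell$. Since $x_1$ has not changed, \eqref{unimodular} holds.

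Let $x'=(1-e_r)x$. By \eqref{unimodular}, $cx'=e_r$ for some $c\in e_r\M(1-e_r)$. Then
$$(1-x')\big(1+(e_r-x_r)c\big)x=(1-x')(x'+e_r)=e_r,$$
and both factors applied to $x$ lie in $E$.
\end{proof}

To lift residue classes we need a factorization whose length does not depend on $r$. The treatment of unitriangular matrices below is in the spirit of Dennis and Vaserstein \cite{DV}.

\begin{lemma}\label{lifting}
Every $u\in\SL_1(\widehat\M)$ is congruent to a small unit in $\Gamma$.
\end{lemma}
\begin{proof}
Call $1+ey(1-e)$ a \emph{shear} if $y\in\widehat\M$ and $e$ is an idempotent of $\widehat\M$ that is congruent to an idempotent of $\M$. By Lemma \ref{idempotent}, a shear is congruent to $1+e'y'(1-e')$, where $e',y'\in\M$ are small and $e'$ is idempotent. This element lies in $\Gamma$ and has inverse $1-e'y'(1-e')$, so it is a small unit.

Write $\widehat\M=M_r(R)$, with $R$ semilocal and matrix units $E_{ij}$ such that $E_{ii}=e_i$. Let $e_+$ and $e_-$ be the sums of the $e_i$ over even and odd $i$. The elements of $1+e_+\widehat\M e_-$ and $1+e_-\widehat\M e_+$ are shears. So are their conjugates by unitriangular matrices, since a unitriangular matrix is congruent to an element of $E$.

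As $R$ has stable rank one, we can make the first entry of the first column of $u$ invertible by adding multiples of lower rows to the first row. Gaussian elimination and induction then express $u$ as a product of three unitriangular matrices and one diagonal matrix.

Let $U$ be upper unitriangular. Dividing it by the two shears $1+\sum U_{i,i+1}E_{i,i+1}$, with $i$ odd and with $i$ even, leaves a unitriangular matrix $U'$ with zero superdiagonal. Let $Z$ be the product of the two shears $1+\sum E_{i,i+1}$, with $i$ odd and with $i$ even. All superdiagonal entries of $Z$ and of $U'Z$ equal $1$. Any unitriangular matrix $1+W$ with this property is conjugate to the Jordan block by the unitriangular matrix whose $i$-th column is the last column of $W^{r-i}$. Hence $U'=(QZQ^{-1})Z^{-1}$ for some unitriangular $Q$, and $U$ is a product of six shears. The same holds for lower unitriangular matrices.

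By solving for the entries from the last one upwards, we can write any invertible diagonal matrix as
$$\diag(c,1,\dots,1)\,\diag(a_1,a_1^{-1},a_3,a_3^{-1},\dots)\,\diag(1,a_2,a_2^{-1},a_4,a_4^{-1},\dots),$$
where an unpaired last entry is $1$. The matrix $\diag(a,a^{-1})$ equals $w(a)w(-1)$, where $w(a)=(1+aE_{12})(1-a^{-1}E_{21})(1+aE_{12})$. Using this in all blocks at once, we see that each of the last two factors is a product of six shears.

Thus $u$ is a product of $30$ shears and one matrix $\diag(c,1,\dots,1)$. The latter has reduced norm one, so it lies in $\SL_1(\varepsilon\widehat\M\varepsilon)$. By strong approximation and Proposition \ref{ranktwo}(1) with $q=n$, it is congruent to a small unit in $\SL_1(\varepsilon\M\varepsilon)$. The product of the $31$ lifts is a small unit.
\end{proof}

\subsection{The group ring}

\begin{proposition}\label{component}
Let $A$ be any simple component of $\Q G$, and let $\M$ be a maximal order of $A$ that contains the image of $G$.
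\begin{enumerate}
\item For $u\in\U(\M)$, the coset $\Gamma(n)u$ contains an element of size at most $n^{O(1)}\size(\Nrd u)$.
\item $\Gamma$ is generated by elements of size $n^{O(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r\le2$ this is Proposition \ref{ranktwo} with $T=q=n$. So let $r\ge3$.

(1) By Lemma \ref{stability}, $u=\gamma c$ with $\gamma\in\Gamma$ and $c\in\U(\varepsilon\M\varepsilon)$. By Proposition \ref{ranktwo}(1) we may arrange that $\size(c)\le n^{O(1)}\size(\Nrd u)$. By Lemma \ref{lifting} there is a small unit $\gamma'\in\Gamma(n)\gamma$. Then $\gamma'c$ is as required.

(2) Let $\Delta$ be generated by the elements of $\Gamma$ of size at most $n^{C'}$, where $C'$ is a sufficiently large absolute constant. By Proposition \ref{ranktwo}(2), $\Delta$ contains $\SL_1(\varepsilon\M\varepsilon)$. It also contains $1+\varepsilon\M(1-\varepsilon)$ and $1+(1-\varepsilon)\M\varepsilon$, because $\varepsilon$ is small and $\M$ has small additive generators. So it contains $1+e_i\M e_j$ whenever $i\ne j$ and $\min(i,j)\le2$. For distinct $i,j\ge3$, $a\in e_i\M e_1$ and $b\in e_1\M e_j$, the commutator of $1+a$ and $1+b$ is $1+ab$. As $\M e_1\M=\M$, it follows that $E\subseteq\Delta$. Now Lemma \ref{stability} gives $\Delta=\Gamma$.
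\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\M=\bigoplus_i\M_i$ be a maximal order of $\Q G$ containing $\Z G$, decomposed according to the simple components, and put $\Gamma_i=\SL_1(\M_i)$. The size of a unit is the maximum of the sizes of its components. Since $n\M\subseteq\Z G$ \cite[Theorem 41.1]{Reiner}, we have $\prod_i\Gamma_i(n)\subseteq\SL_1(\Z G)$.

(1) Let $\Delta=\SL_1(\Z G)\cap(1+\Q Ge)$. Taking products over the components contained in $\Q Ge$, we have
$$\prod\Gamma_i(n)\subseteq\Delta\subseteq\prod\Gamma_i .$$
By Proposition \ref{component}, the group $\prod\Gamma_i$ has a generating set $X$ of elements of size $n^{O(1)}$, and $\Delta$ has a right transversal $\mathcal T\ni1$ in it consisting of such elements. By Schreier's lemma, $\Delta$ is generated by elements $txt'^{-1}$ with $t,t'\in\mathcal T$ and $x\in X$. These have size $n^{O(1)}$. The case $e=1$ gives $\SL_1(\Z G)$.

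(2) By part 1, the subgroup in question contains the kernel of the homomorphism $\Nrd$, whose image is abelian. Its index is finite by Lemma \ref{bass}.

(3) Let $\Log u=(\log|\det\rho(u)|)_\rho$, where $\rho$ runs over the irreducible complex representations of $G$. Then $\size(\Nrd u)=\exp\|\Log u\|_\infty$. By Dirichlet's unit theorem, $L=\Log\U(\Z G)$ is a lattice of rank at most $\varrho$. By Lemma \ref{bass}, it is spanned over $\R$ by the images of the Hoechsmann units. These have sup norm at most $3\sqrt n\log n$, since each $\rho$ has degree at most $\sqrt n$. So $L$ is generated by vectors of sup norm at most $3\varrho\sqrt n\log n$.

It follows that $\U(\Z G)$ is generated by the units $u$ with $\size(\Nrd u)\le n^{3\varrho\sqrt n}$; note that these include the kernel of $\Log$. By Proposition \ref{component}(1), each such $u$ is the product of an element of $\prod_i\Gamma_i(n)\subseteq\SL_1(\Z G)$ and a unit of size at most $n^{O(1)+3\varrho\sqrt n}$. The latter also lies in $\U(\Z G)$. Part 1 now completes the proof.
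\end{proof}

\section{An effective method for every finite group}

Theorem \ref{main} gives the following procedure. Unlike the method of \cite{EKV}, it uses neither the Wedderburn decomposition nor non-central idempotents, and its output lies in $\Z G$.

\begin{method}
Let $G$ be any finite group of order $n\geq2$. For $R\geq 1$, let $X(R)$ be the set of elements of $\Z G$ whose coefficients lie in $[-R,R]$ and whose determinant in the regular representation is $\pm1$.
\begin{enumerate}
\item The set $X(n^C)$ can be listed in $\exp(O(n\log n))$ steps. It generates a normal subgroup of finite index in $\U(\Z G)$ that contains $\SL_1(\Z G)$. If $\Z G$ has only finitely many central units, it generates $\U(\Z G)$.
\item The set $X(n^{Cn^{3/2}})$ generates $\U(\Z G)$ in all cases.
\end{enumerate}
\end{method}
\begin{proof}
An element of $\Z G$ is a unit exactly when its determinant is $\pm1$, and there are at most $(2R+1)^n$ elements to test. We may assume that $C\ge3$, so that $X(n^C)$ contains the Hoechsmann units. The claims now follow from Theorem \ref{main}, inequality \eqref{coeff} and the bound $\varrho\le n-1$.
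\end{proof}

\begin{remark}
The constants in the proof are effective, but we have not computed a value of $C$, and the method is not meant for practical calculation. We leave open whether $\U(\Z G)$ itself is generated by units of size $n^{O(1)}$ when $\varrho>0$. The loss in Theorem \ref{main}(3) comes only from the abelian group $\Nrd(\U(\Z G))$. We also leave open whether, for every $G$, generators of a subgroup of finite index can be given by closed formulas like those for the Bass and bicyclic units.
\end{remark}

\section{Examples}

\subsection{$\U(\Z[Q_8\times C_p])$ up to finite index}

Let $p$ be an odd prime such that $2$ has odd order modulo $p$, for instance $p=7$, and let $G=Q_8\times C_p$. Then
$$\Q G\cong\Q^4\oplus\Q(\zeta_p)^4\oplus\left(\frac{-1,-1}{\Q}\right)\oplus\left(\frac{-1,-1}{\Q(\zeta_p)}\right).$$
The last component $\Q Ge$ is a division algebra that is not totally definite, so the method of \cite{EKV} does not apply. All bicyclic units are trivial.

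Write $Q_8=\langle a,b\rangle$. The elements of $\Z G\cap(1+\Q Ge)$ are
\begin{equation}\label{quaternion}
1+(1-a^2)(w_0+w_1a+w_2b+w_3ab),
\end{equation}
with the $w_i$ in the augmentation ideal of $\Z C_p$. Such an element has reduced norm one exactly when
\begin{equation}\label{quadric}
w_0+w_0^2+w_1^2+w_2^2+w_3^2=0 .
\end{equation}
These units form a subgroup of finite index in $\SL_1(\Z G)$, since $\Gamma$ is finite in the other components. By Theorem \ref{main}, this subgroup is generated by the units \eqref{quaternion} that come from solutions of \eqref{quadric} with coefficients bounded by $(8p)^C$. Adding the Bass units gives a subgroup of finite index in $\U(\Z G)$.

\subsection{A lower bound for $S_3\times C_q$}\label{lower}

We show that the bound in the second statement of Theorem \ref{main}(1) cannot be replaced by $o(n)$, even if we ask only for a subgroup of finite index.

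Let $G=S_3\times C_q$ with $q\ge6$, so that $n=6q$. Let $\rho:G\to\GL_2(\Z)$ be the irreducible representation of degree two that is trivial on $C_q$, and let $e$ be its central idempotent. Put $\Delta=\SL_1(\Z G)\cap(1+\Q Ge)$. Every $u\in\Delta$ has the form $1+y\sum_{c\in C_q}c$ with $y\in\Z S_3$, and then $\rho(u)=1+q\rho(y)$. So $\rho$ identifies $\Delta$ with a subgroup of finite index in the principal congruence subgroup $\Gamma(q)$ of $\SL_2(\Z)$.

The equation $\det\rho(u)=1$ gives $\operatorname{tr}\rho(y)=-q\det\rho(y)$. Suppose that all coefficients of $u$ have absolute value less than $q/4$. The same then holds for $y$, so $|\operatorname{tr}\rho(y)|<q$. This forces $\operatorname{tr}\rho(y)=\det\rho(y)=0$, so $\rho(u)$ is unipotent. The unipotent elements of $\Gamma(q)$ lie in the kernel of its surjection onto the fundamental group of the compact modular curve $X(q)$. That group is infinite, since $X(q)$ has positive genus for $q\ge6$. Hence every generating set of a subgroup of finite index in $\Delta$ contains a unit with a coefficient of absolute value at least $n/24$.

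\end{document}
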